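\documentclass[english]{article}
\usepackage[T1]{fontenc}
\usepackage{mathtools,amsthm,amssymb}
\usepackage[margin=3cm]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}
\newcommand{\T}{\mathbb{T}}
\newcommand{\J}{\mathbb{J}}
\newcommand{\cF}{\mathcal{F}_N}
\newcommand{\cE}{\mathcal{E}_N}
\newcommand{\cD}{\mathcal{D}_N}
\newcommand{\cR}{\mathcal{R}_N}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\el}{\varepsilon_\lambda}
\newcommand{\dv}{\mathrm{div}}
\newcommand{\jp}[1]{\langle #1\rangle}

\begin{document}
\title{Singular flows on adaptive networks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove the mean field limit for periodic Coulomb and Riesz flows, with any exponent $0\le s<d$, on networks whose edge strengths and node weights both evolve in time. There is no noise and no cutoff, and the result holds for every well prepared configuration. The network may be sparse and need not be an expander. We only ask that it be symmetric and lie within cut distance $\lambda$ of a positive semidefinite perturbation of the complete graph. For $s>0$ the error is $\lambda^{1-s/d}$, which is the optimal rate on the complete graph. Newtonian particles with monokinetic data are covered too. We also show where such a theorem must stop. It fails without symmetry, and for positive semidefinite block models the graphon equation governs all well prepared data only when the degrees are equal.
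\end{abstract}

\section{Introduction}

This paper derives the system
\begin{equation}\label{pde}
\begin{gathered}
\partial_t\rho+\dv(\rho u)=\rho\,\bS[\rho],\qquad
\partial_tW+u(x)\cdot\nabla_xW+u(y)\cdot\nabla_yW=\Lambda(x,y,W),\\
u=-\J\bF,\qquad \bF(x)=\int W(x,y)\nabla g(x-y)\rho(y)\,dy
\end{gathered}
\end{equation}
from interacting agents. We work on $\T=(\mathbb R/2\pi\mathbb Z)^d$ with its normalized measure. The density of agents is $\rho$, the strength of the link between the agents at $x$ and $y$ is $W(t,x,y)$, $\J$ is a constant matrix, and $\bS[\rho](x)=\int S(x,y)\rho(dy)$. The potential $g$ is the periodic Riesz kernel,
\[
\widehat g(k)=|k|^{s-d}\quad(k\neq0),\qquad 0\le s<d .
\]
Near the origin it is a positive multiple of $|x|^{-s}$, or of $-\log|x|$ if $s=0$, plus a smooth function \cite{HSS}. The Coulomb case is $s=d-2$. The mean of $g$ does not affect the dynamics, and will be fixed so that $g\ge1$.

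The agents have positions $x_i$ and weights $m_i$, and $\mu_N=\frac1N\sum_im_i\delta_{x_i}$. They are joined by a fixed network $A=(A_{ij})$, whose edges have variable strengths $\omega_{ij}$:
\begin{equation}\label{ode}
\dot x_i=-\frac{\J}{N}\sum_{j}A_{ij}\omega_{ij}m_j\nabla g(x_i-x_j),\qquad
\dot m_i=m_i\bS[\mu_N](x_i),\qquad
\dot\omega_{ij}=\Lambda(x_i,x_j,\omega_{ij}).
\end{equation}
Terms with $A_{ij}=0$ are always omitted. The Hebbian rule $\Lambda=\Gamma(x,y)-\omega$ with $\Gamma>0$ is a typical example.

For the complete graph with constant weights, the limit is obtained by the modulated energy method of Duerinckx \cite{D} and Serfaty \cite{S}. The method was developed in \cite{BJW,NRS,HRS} and is surveyed in \cite{R}. Ben-Porat, Carrillo and Jabin \cite{BCJ} added the equation for $m_i$, for Coulomb flows in $\mathbb R^d$, $d\ge3$. Their work is our starting point. In it all agents still feel one and the same field.

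Weights with two indices are well understood for regular interactions. See \cite{M,OR,JPS} for fixed networks, \cite{AP} for graph limits with evolving node weights, and \cite{T,Z,A,Ry,CP} for adaptive networks. Singular kernels with noise and weights depending on one index are treated in \cite{WZZ}. We know of no earlier result for \eqref{ode} at the Coulomb singularity or beyond. There are two difficulties. A sparse network does not see most pairs, so agents may pile up at no cost in energy. Also, $\omega_{ij}$ depends on the whole history of two paths. It is therefore not a regular function of $(x_i,x_j)$, and yet it multiplies the singularity.

Let $\mathbf 1$ be the matrix with all entries equal to one. We use the cut norm in the form
\[
\|B\|_\square=\max_{\alpha,\beta\in[-1,1]^N}\frac1{N^2}\Big|\sum_{i,j}B_{ij}\alpha_i\beta_j\Big| .
\]
Our hypotheses are the following.
\begin{itemize}
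\item[(\textbf{H1})] The functions $S$, $\Lambda$, $W_0$ are smooth. In the two space variables, $S$ is antisymmetric and $\Lambda$, $W_0$ are symmetric. There are $0<w_-\le w_+$ with $w_-\le W_0\le w_+$ and $\Lambda(\cdot,\cdot,w_-)\ge0\ge\Lambda(\cdot,\cdot,w_+)$.
\item[(\textbf{H2})] The matrix $A$ is symmetric, with nonnegative entries and zero diagonal. Moreover $A=\mathbf 1+P+B$, where $P$ is positive semidefinite and $\|B\|_\square\le\lambda\le1$.
\item[(\textbf{H3})] Initially $0<m_i\le m^*$, $\sum_im_i=N$, $\omega_{ij}=W_0(x_i,x_j)$, and $x_i\ne x_j$ whenever $A_{ij}>0$.
\end{itemize}
No bound is imposed on the entries of $A$, on its degrees, or on $P$. By a smooth solution of \eqref{pde} we mean a $C^\infty$ solution on $[0,T]$ with $W(0)=W_0$ and $\rho(0)$ a probability density. Given one, put
\begin{gather*}
\cF=\frac1{N^2}\sum_{i,j}A_{ij}m_im_jg(x_i-x_j)-2\int g\star\rho\,d\mu_N+\int (g\star\rho)\rho,\qquad
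\cD=\frac1N\sum_im_i|\dot x_i-u(x_i)|^2,\\
\el=\lambda^{1-s/d}\ \text{ if }s>0,\qquad \el=\lambda(1+|\log\lambda|)\ \text{ if }s=0 .
\end{gather*}
Let $y_i$ be the integral curve of $u$ with $y_i(0)=x_i(0)$.

\begin{thm}\label{main}
Assume \textup{(\textbf{H1})--(\textbf{H3})} and let $(\rho,W)$ be a smooth solution of \eqref{pde}. There are constants $C_0,C$, independent of $N$, $A$, $\lambda$ and the initial configuration, for which the following holds with $\cR=\cF(0)+C_0\el$.

\textup{(i)} If $\J\xi\cdot\xi>0$ for all $\xi\ne0$, then for all $t\le T$
\begin{gather}
C^{-1}\|\mu_N(t)-\rho(t)\|_{H^{-d-2}}^2\le\cF(t)+C_0\el\le C\cR,\label{est1}\\
\int_0^T\cD\,d\tau+\frac1N\sum_im_i|x_i-y_i|^2+\frac1{N^2}\sum_{i,j}A_{ij}m_im_j|\omega_{ij}-W(t,y_i,y_j)|^2\le C\cR .\label{est2}
\end{gather}

\textup{(ii)} If $W_0\equiv1$ and $\Lambda\equiv0$, then \eqref{est1} holds as soon as $\J\xi\cdot\xi\ge0$ for all $\xi$. This includes antisymmetric $\J$.
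\end{thm}

For the complete graph one can take $\lambda=1/N$. Part (ii) then gives the periodic version of the limit in \cite{BCJ}, for smooth solutions and all Riesz exponents. For $s>0$ the additive error is $N^{s/d-1}$, which is the optimal one \cite{HRS}. A disjoint union of cliques of size $D$, with $A_{ij}=N/D$ on the edges, has $\lambda=1/D$. When $S=0$ it consists of decoupled copies of the $D$-particle system. So the exponent of $\lambda$ cannot be improved for sparse networks either.

The same inequalities handle Newton's equations. The next result extends the monokinetic theorem of Duerinckx and Serfaty \cite[Appendix]{S}.

\begin{thm}\label{newton}
Replace the first equation of \eqref{ode} by $\ddot x_i=-\frac1N\sum_jA_{ij}\omega_{ij}m_j\nabla g(x_i-x_j)$. Replace $u=-\J\bF$ in \eqref{pde} by $\partial_tu+u\cdot\nabla u=-\bF$. Under \textup{(\textbf{H1})--(\textbf{H3})}, for any smooth solution, \eqref{est1} and \eqref{est2} hold with $\cR+\cD(0)$ in place of $\cR$, and $\cD(t)\le C(\cR+\cD(0))$.
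\end{thm}

\begin{cor}\label{graphs}
Let $m_i(0)=1$, and let the $x_i(0)$ be independent with law $\rho(0)$. Then $\mathbb E\,\cR\le C\el$ for each of the following networks.
\begin{itemize}
\item[\textup{(a)}] $A$ is $N/D$ times the adjacency matrix of a $D$-regular graph with least eigenvalue $-\theta$, and $\lambda=\theta/D$.
\item[\textup{(b)}] $A$ is $1/p$ times the adjacency matrix of a graph, and $\|A-\mathbf 1\|_\square\le\lambda\le1$. For $Np$ large, the Erd\H os--R\'enyi graph $G(N,p)$ has this property with $\lambda=C(Np)^{-1/2}$, with probability at least $1-e^{-N}$.
\end{itemize}
\end{cor}

Thus any diverging mean degree suffices in (b), and the graph in (a) may be disconnected.

Our last result identifies two obstructions. In it $S=\Lambda=0$, $W_0=m_i=1$ and $\J=\mathrm{Id}$. A \emph{block model} has $q$ populations of equal size, with $A_{ij}=c_{ab}$ for $i\neq j$ in populations $a,b$. Here $c$ is a fixed symmetric matrix whose entries are positive and have average one. The degrees are $d_a=q^{-1}\sum_bc_{ab}$. The graphon theory \cite{JPS} predicts that the empirical measures $\mu_N^a$ of the populations converge to the solution of
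\begin{equation}\label{block}
\partial_t\rho_a=\dv\Big(\rho_a\nabla g\star\frac1q\sum_bc_{ab}\rho_b\Big),\qquad \rho_a(0)=\rho_0 .
\end{equation}
Call initial data \emph{well prepared} if $\mu_N^a(0)\rightharpoonup\rho_0$ and $\iint_{x\ne y}g\,d\mu_N^a(0)d\mu^b_N(0)\to\int(g\star\rho_0)\rho_0$ for all $a,b$. Let $\rho$ be a smooth solution, on an interval $[0,T]$, of
\begin{equation}\label{one}
\partial_t\rho=\dv(\rho\nabla g\star\rho),\qquad\rho(0)=\rho_0 .
\end{equation}

\begin{thm}\label{fail}
\textup{(i)} If $c$ is positive semidefinite and the degrees are equal, then $(\rho,\dots,\rho)$ solves \eqref{block} and is the limit for all well prepared data.

\textup{(ii)} Let $\rho_0$ be positive, nonconstant, and a function of the first coordinate only. For every $c$ there are well prepared data for which all $\mu_N^a$ converge to $\rho$ on $[0,T]$. If the degrees are not all equal, this limit does not solve \eqref{block}.

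\textup{(iii)} Let $\rho_0\equiv1$, so that $u=0$. There are nonsymmetric nonnegative matrices $A$ with $\|A-\mathbf 1\|_\square\to0$, and data with $\cF(0)\to0$, for which every agent moves forever at the same unit velocity. Thus \eqref{est2} fails without symmetry.
\end{thm}

In (ii) the populations lock together and follow a different equation from the predicted one. These data are very special. We do not decide whether \eqref{block} holds for independent initial data when the degrees differ.

Section 2 sets up the kernel and the energies and explains the method. Section 3 deals with well posedness. Section 4 proves Theorems \ref{main} and \ref{newton} and Corollary \ref{graphs}. Section 5 proves Theorem \ref{fail}.

\section{Preliminaries}

Constants in $\lesssim$ and $\approx$ may depend on $d,s,T,m^*,\J$, on the functions in (\textbf{H1}) and on the smooth solution. We write $e_k(x)=e^{ik\cdot x}$, $\jp k=(1+|k|^2)^{1/2}$ and $\ell=d+2$. On $\T$, $|x|$ is the distance to the origin.

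\subsection{The kernel}

We split $g$ by means of Bessel kernels, as in \cite{HRS}. With $H_\tau$ the heat kernel of $\T$, let
\[
\Phi_r=\sum_k(1+r^2|k|^2)^{-\ell}e_k=\frac1{\Gamma(\ell)}\int_0^\infty e^{-\tau}\tau^{\ell-1}H_{\tau r^2}\,d\tau\ge0 .
\]
Choose $c_*$ so that $c_*\int_0^\infty r^{d-s-1}(1+r^2)^{-\ell}dr=1$. The near and far parts of $g$ at scale $\zeta$ are
\[
g^\zeta=c_*\int_0^\zeta r^{d-s-1}\Phi_r\,dr,\qquad g_\zeta=g-g^\zeta .
\]
For $k\ne0$ we have
\begin{equation}\label{symbol}
\widehat g_\zeta(k)=c_*\int_\zeta^\infty r^{d-s-1}(1+r^2|k|^2)^{-\ell}\,dr .
\end{equation}
In particular $g_\zeta\in C^2$. We fix the mean of $g$ so that $g_1\ge1$.

\begin{lem}\label{kernel}
Uniformly in $0<\zeta\le1$ we have $g^\zeta\ge0$, $g_\zeta\ge1$, $\int g^\zeta\lesssim\zeta^{d-s}$, and
\begin{gather}
|x||\nabla g^\zeta(x)|\lesssim g^{2\zeta}(x),\qquad |x||\nabla g_\zeta(x)|\lesssim g_\zeta(x),\label{pointwise}\\
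\widehat g_\zeta(k)\approx\jp k^{s-d}\jp{\zeta k}^{d-s-2\ell},\qquad \widehat g_\zeta(k)\lesssim\jp{k-l}^{2\ell}\,\widehat g_\zeta(l),\label{size}\\
|\widehat g_\zeta(k)-\widehat g_\zeta(l)|\lesssim\jp{k-l}^{\ell+1}\jp l^{-1}\big(\widehat g_\zeta(k)\widehat g_\zeta(l)\big)^{1/2}.\label{diff}
\end{gather}
\end{lem}

\begin{proof}
The first three claims follow from $\Phi_r\ge0$ and $\int\Phi_r=1$. The Gaussian formula gives $|x||\nabla H_\tau|\lesssim H_{4\tau}$, hence $|x||\nabla\Phi_r|\lesssim\Phi_{2r}$. Integrating in $r$ yields \eqref{pointwise}. For the far part we use here that $g_1\in C^1$ and that $\Phi_r\lesssim1$ for $r\ge1$.

Rescaling \eqref{symbol} gives the first estimate in \eqref{size}, and Peetre's inequality gives the second. The right side of \eqref{symbol} defines a function $G(\xi)$ of the same size for all real $|\xi|\ge\frac12$, and $|\nabla G|\lesssim G/|\xi|$. This proves \eqref{diff} when $|k-l|\le|l|/2$. Otherwise $\jp l\lesssim\jp{k-l}$, and \eqref{diff} follows from \eqref{size}.
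\end{proof}

By \eqref{size}, $g_\zeta(0)=\sum_k\widehat g_\zeta(k)$ is $O(\zeta^{-s})$, or $O(1+|\log\zeta|)$ if $s=0$. Throughout Sections 2 and 4 we take $\eta=\frac12\lambda^{1/d}$. Then
\begin{equation}\label{scale}
\zeta^{d-s}+\lambda g_\zeta(0)\lesssim\el\qquad\text{for }\zeta\in\{\eta,2\eta\}.
\end{equation}

\subsection{The network and the two energies}

We treat the particles and the fluid as one collection of agents, indexed by $\{1,\dots,N\}\sqcup\T$. The fluid agent $p\in\T$ follows the integral curve $x_p(t)$ of $u$ starting at $p$. Any two agents are given a strength by
\[
\dot\omega(p,q)=\Lambda(x_p,x_q,\omega(p,q)),\qquad\omega(p,q)|_{t=0}=W_0(x_p(0),x_q(0)).
\]
It is symmetric and stays in $[w_-,w_+]$. It equals $\omega_{ij}$ for two particles and $W(t,x_p,x_q)$ for two fluid agents. We regard $\mu_N$ as a measure on the particles and $\rho$ as a measure on the fluid agents, and set $\nu=\mu_N-\rho$. Let $A(p,q)=A_{ij}$ for two particles, and $A(p,q)=1$ for all other pairs. For a measure $\alpha$ on the agents, a pair function $b$ and a kernel $K$, put
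\[
Q_\alpha[b,K]=\iint A(p,q)\,b(p,q)\,K(x_p,x_q)\,\alpha(dp)\alpha(dq).
\]
Here $g$ stands for the kernel $g(x-y)$. Then $\cF=Q_\nu[1,g]$. The quantity that we shall differentiate is the \emph{Lagrangian modulated energy}
\[
\cE=Q_\nu[\omega,g].
\]

Write $P_{ij}=\tilde v_i\cdot\tilde v_j$ with $\tilde v_i\in\mathbb R^N$. Set $v_i=(1,\tilde v_i)$ for particles and $v_p=(1,0)$ for fluid agents. Then $A(p,q)=v_p\cdot v_q$, except that $B_{ij}$ must be added for two particles. For a complex measure $\alpha$ on the agents, define
\[
\widehat\alpha(k)=\int v_p\,e_{-k}(x_p)\,\alpha(dp),\qquad
\|\alpha\|_\zeta^2=\sum_k\widehat g_\zeta(k)|\widehat\alpha(k)|^2,\qquad
\|\alpha\|_*^2=\sum_k\jp k^{-2\ell}|\widehat\alpha(k)|^2 .
\]
The first component of $\widehat\nu(k)$ is the usual Fourier coefficient of $\mu_N-\rho$. By \eqref{size},
\begin{equation}\label{norms}
\|\mu_N-\rho\|_{H^{-\ell}}\le\|\nu\|_*,\qquad\|\alpha\|_*\lesssim\|\alpha\|_\eta\approx\|\alpha\|_{2\eta},\qquad\|e_n\alpha\|_\zeta\lesssim\jp n^\ell\|\alpha\|_\zeta .
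\end{equation}

Since $|\dot m_i|\le\|S\|_\infty m_i$, we have $m_i(t)\approx m_i(0)\lesssim1$. Hence, for complex $\alpha_i,\beta_j$ of modulus at most one,
\begin{equation}\label{cut}
\frac1{N^2}\Big|\sum_{i,j}B_{ij}m_im_j\alpha_i\beta_j\Big|\lesssim\lambda .
\end{equation}
This is our only use of $B$. Suppose that an integrand is, on pairs of particles, a sum of products $\alpha_i\beta_j$ whose coefficients have total modulus $O(g_\zeta(0))$. Then \eqref{scale} and \eqref{cut} allow us to replace $A(p,q)$ by $v_p\cdot v_q$ at a cost $O(\el)$. The first example is $g_\zeta(x_i-x_j)$, expanded in Fourier series.

Finally, let
\[
\cN=\frac1{N^2}\sum_{i,j}A_{ij}m_im_jg^{2\eta}(x_i-x_j)\ge0,\qquad\cM=\|\nu\|_\eta^2+\cN .
\]
In $Q_\nu[1,g^{2\eta}]$, the terms that involve $\rho$ are $O(\eta^{d-s})$. Thus $\cF=\|\nu\|_{2\eta}^2+\cN+O(\el)$, and we can fix $C_0$ so that
\begin{equation}\label{FM}
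\cF+C_0\el\approx\cM+\el .
\end{equation}
With \eqref{norms}, this proves the first inequality in \eqref{est1}.

\subsection{Comments on the method}

The splitting into a nonnegative near part and a smooth far part comes from \cite{BJW}. The cut norm is a standard tool for smooth kernels, see for instance \cite{OR}. Three further ingredients are needed here.

\textbf{Links between particles and fluid.} The energy $\cE$ uses the strength that a particle would have built up with each fluid agent along its actual path. No derivative of the strengths with respect to positions then appears in $\frac d{dt}\cE$. Also, the dissipation controls how far each particle has strayed from the flow.

\textbf{Rough multipliers.} Let $\Delta_i$ measure this straying. Then $\omega_{ij}$ differs from $W(x_i,x_j)$ by $O(\Delta_i+\Delta_j)$, and $\Delta_i$ has no regularity as a function of $x_i$. Lemma \ref{rough} shows that multiplying $\mu_N$ by such a function costs only its $L^2(\mu_N)$ norm, plus a multiple of the modulated energy.

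\textbf{Coercivity.} The matrix $(\omega_{ij})$ need not be positive semidefinite, and some $\Delta_i$ may be of order one. We discard those particles using the sign of the interaction. The others are treated by a G\aa rding inequality.

\section{Well posedness}

\begin{prop}
Under \textup{(\textbf{H1})--(\textbf{H3})}, system \eqref{ode} with $\J\xi\cdot\xi\ge0$ has a unique global solution, and so does its Newtonian version. One has $\sum_im_i=N$, and $x_i\neq x_j$ whenever $A_{ij}>0$.
\end{prop}

\begin{proof}
The vector field is smooth while neighbours are distinct. Antisymmetry of $S$ preserves $\sum_im_i$. The $m_i$ stay between positive bounds on bounded intervals, and $\omega_{ij}=\omega_{ji}\in[w_-,w_+]$. Let $H=N^{-2}\sum A_{ij}\omega_{ij}m_im_jg(x_i-x_j)$. By symmetry, the motion of the positions contributes a nonpositive term to $\dot H$. Since $g>0$, the other terms are at most $CH$. So $H$ stays finite and neighbours stay apart. In the Newtonian case use $H+N^{-1}\sum m_i|\dot x_i|^2$.
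\end{proof}

As in \cite{S}, the theorems hold on any interval where the limit is smooth. The next statement shows that such solutions exist.

\begin{prop}
Assume \textup{(\textbf{H1})}. Suppose that the initial data and $S$ are real analytic, and that $\Lambda$ is a polynomial in $\omega$ with real analytic coefficients. Then the limit system of Theorem \ref{newton} has a smooth solution for some $T>0$. So does \eqref{pde} if $s\le d-1$.
\end{prop}

\begin{proof}
Use the Banach algebras with norms $|f|_\xi=\sum_k|\widehat f(k)|e^{\xi|k|_1}$, on $\T$ and on $\T^2$. We have
\[
\bF=\sum_{n,n',l}\widehat W(n,n')\widehat\rho(l)\,i(n'+l)\widehat g(n'+l)\,e_{n+n'+l}.
\]
Hence $|\bF|_\xi\lesssim|W|_\xi|\rho|_\xi$ if $s\le d-1$. For every $s<d$ and $\xi'<\xi$, we have $|\bF|_{\xi'}\lesssim(\xi-\xi')^{-1}|W|_\xi|\rho|_\xi$. In both cases the system reads $\dot U=G(U)$ with a polynomial $G$ that satisfies $|G(U)-G(U')|_{\xi'}\le C(\xi-\xi')^{-1}|U-U'|_\xi$ on bounded sets. This is the hypothesis under which the abstract Cauchy--Kovalevskaya theorem \cite{N} gives a local solution.
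\end{proof}

For the first order system with $d-1<s<d$, the existence of a smooth solution remains an assumption of our theorems.

\section{The mean field limit}

Everything before Section 4.3 applies to both the first order and the Newtonian dynamics. Set
\[
z_i=\dot x_i-u(t,x_i),\qquad\Delta_i(t)=\min\Big(1,\int_0^t|z_i|\,d\tau\Big),\qquad Z(t)=\cR^{1/2}+\int_0^t\cD^{1/2}d\tau .
\]
Minkowski's inequality, \eqref{FM} and Gr\"onwall's lemma give
\begin{equation}\label{Z}
\el+\int\Delta^2d\mu_N\lesssim Z^2,\qquad\sup_{\tau\le t}|x_i(\tau)-y_i(\tau)|\lesssim\Delta_i(t).
\end{equation}

\subsection{Time derivative of the Lagrangian modulated energy}

Call a pair function \emph{admissible} if $b(p,q)=\Theta(x_p,x_q,\omega(p,q))$, with $\Theta$ smooth and symmetric in its first two arguments. Constants may depend on bounds for the derivatives of $\Theta$.

\begin{lem}\label{decomp}
Let $b$ be admissible and put $\bar b(x,y)=\Theta(x,y,W(t,x,y))$. Then
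\[
b(p,q)=\bar b(x_p,x_q)+L_p(x_q)+L_q(x_p)+R(p,q).
\]
Here $L_p=0$ for fluid agents, and $R=0$ unless both agents are particles. Moreover $\|L_i\|_{C^n}\lesssim_n\Delta_i$ for all $n$, and $|R(i,j)|\lesssim\Delta_i\Delta_j$.
\end{lem}

\begin{proof}
Lift the paths to $\mathbb R^d$. Then $b(p,q)=\mathcal B[x_p(\cdot),x_q(\cdot)]$ for a symmetric functional $\mathcal B$ on $C([0,t];\mathbb R^d)^2$. Differentiating the equation for $\omega$ shows that $\mathcal B$ is bounded, with bounded derivatives of every order.

Let $\gamma^y$ be the integral curve of $u$ that passes through $y$ at time $t$. It depends smoothly on $y$, and $\bar b(x,y)=\mathcal B[\gamma^x,\gamma^y]$. By Gr\"onwall's lemma, $\|x_i(\cdot)-\gamma^{x_i(t)}\|_\infty\lesssim\int_0^t|z_i|$. Define
\[
L_i(y)=\mathcal B[x_i(\cdot),\gamma^y]-\mathcal B[\gamma^{x_i(t)},\gamma^y].
\]
Each derivative of $L_i$ is bounded both by a constant and by $C\int_0^t|z_i|$. The remainder $R(i,j)$ is a mixed second difference of $\mathcal B$. Using the mean value theorem in neither, one or both of the variables, we bound it by $C\Delta_i\Delta_j$.
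\end{proof}

Write $K^u(x,y)=(u(x)-u(y))\cdot\nabla g(x-y)$, and let $K^u_\zeta$ be the same kernel with $g_\zeta$ in place of $g$. Define
\[
f_i=\int A(i,q)\,\omega(i,q)\nabla g(x_i-x_q)\,\nu(dq),\qquad
\psi(q)=\int\omega(p,q)\,g(x_p-x_q)\,\bS[\nu](x_p)\,\rho(dp).
\]
For smooth $h$, the integral $\int\nabla g(x-y)h(y)\,dy$ means $g\star\nabla h(x)$, here and in \eqref{pde}. Lemma \ref{decomp} with $b=\omega$ gives
\begin{equation}\label{force}
\frac1N\sum_jA_{ij}\omega_{ij}m_j\nabla g(x_i-x_j)=f_i+\bF(x_i)+g\star\nabla(L_i\rho)(x_i)=f_i+\bF(x_i)+O(\Delta_i).
\end{equation}

\begin{prop}\label{derivative}
Let $b_1(p,q)=\Lambda(x_p,x_q,\omega(p,q))+\omega(p,q)\big(\bS[\mu_N](x_p)+\bS[\mu_N](x_q)\big)$. Then
\begin{equation}\label{dE}
\frac d{dt}\cE=Q_\nu[b_1,g]+Q_\nu[\omega,K^u]+2\int\psi\,d\nu+2\int z\cdot f\,d\mu_N .
\end{equation}
The function $b_1$ is admissible with uniform bounds, and
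\begin{equation}\label{psi}
\Big|\int\psi\,d\nu\Big|\lesssim\|\nu\|_*^2+\|\nu\|_*\int\Delta\,d\mu_N .
\end{equation}
\end{prop}

\begin{proof}
First replace $g$ by $g_\zeta$ in $\cE$, $f$ and $\psi$, keeping the same trajectories. As a measure on the agents, $\nu$ satisfies $\partial_t\nu=\bS[\mu_N]\nu+\bS[\nu]\rho$. Differentiating $\omega$ and $\nu$ therefore gives the first and third terms of \eqref{dE}. Differentiating the positions gives $2\int\dot x_p\cdot f_p\,\nu(dp)$. Now $\dot x_p=u(x_p)$ for fluid agents and $\dot x_i=u(x_i)+z_i$ for particles. Since $A$ and $\omega$ are symmetric, the part containing $u$ equals $Q_\nu[\omega,K^u_\zeta]$.

Integrate in time and let $\zeta\to0$ with $N$ fixed. Neighbours stay apart, and $|K^u_\zeta|\lesssim g_\zeta\le g$ by \eqref{pointwise}. So all terms converge, and \eqref{dE} follows.

The derivatives of $\bS[\mu_N]$ are bounded because $\mu_N$ has mass one. Those of $\bS[\nu]$ are $O(\|\nu\|_*)$. By Lemma \ref{decomp}, $\psi(q)=\bar\psi(x_q)$ for fluid agents and $\psi(i)=\bar\psi(x_i)+O(\Delta_i\|\nu\|_*)$ for particles, where
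\[
\bar\psi(y)=\int g(x)\,W(x+y,y)\,(\rho\,\bS[\nu])(x+y)\,dx .
\]
Since $\|\bar\psi\|_{H^\ell}\lesssim\|\nu\|_*$, we obtain \eqref{psi}.
\end{proof}

\subsection{Functional inequalities}

In this subsection $\zeta\in\{\eta,2\eta\}$. For a set $I$ of particles, $\mu_I$ is the restriction of $\mu_N$ to $I$, and $\nu_I=\mu_I-\rho$. We write $[\alpha,\beta]=\iint A(p,q)g_\zeta(x_p-x_q)\,\alpha(dp)\beta(dq)$.

\begin{lem}[Rough multipliers]\label{rough}
Let $a:I\to\mathbb C$ satisfy $|a|\le\kappa\le1$. Then
\[
\|a\mu_I\|_\zeta^2+\big[|a|\mu_I,|a|\mu_I\big]\lesssim\int|a|^2d\mu_I+\kappa^2\|\nu_I\|_\zeta^2+\el .
\]
\end{lem}

\begin{proof}
Put $h=|a|$ and $X=[h\mu_I,h\mu_I]$. We use two different kinds of positivity. The form $[\cdot,\cdot]$ has a nonnegative kernel. Up to the errors \eqref{cut}, it also agrees with the scalar product $(\cdot,\cdot)_\zeta$ of the norm $\|\cdot\|_\zeta$. This gives at once
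\[
\|a\mu_I\|_\zeta^2\le X+C\el,\qquad\|h^2\mu_I\|_\zeta^2\le[h^2\mu_I,h^2\mu_I]+C\kappa^4\el\le\kappa^2(X+C\el).
\]
Since $2h_ih_j\le h_i^2+h_j^2$, it also gives
\[
X\le[h^2\mu_I,\mu_I]\le(h^2\mu_I,\nu_I)_\zeta+(h^2\mu_I,\rho)_\zeta+C\el .
\]
The second scalar product equals $\int h^2\,(g_\zeta\star\rho)\,d\mu_I$, and $g_\zeta\star\rho\lesssim1$. By the Cauchy--Schwarz inequality,
\[
X\le\kappa(X+C\el)^{1/2}\|\nu_I\|_\zeta+C\int h^2d\mu_I+C\el .
\]
Young's inequality concludes the proof.
\end{proof}

\begin{lem}\label{weak}
For $|a|\le1$ and $t\le T$,
\begin{equation}\label{zero}
\Big|\int a_iv_i\,\mu_N(t,di)\Big|^2\lesssim\int|a|^2d\mu_N(t)+\cR .
\end{equation}
Moreover $\|\nu(t)\|_*\lesssim Z(t)$.
\end{lem}

\begin{proof}
Apply Lemma \ref{rough} at time zero to a small constant multiple of $a_im_i(t)/m_i(0)$, and keep only the zero Fourier mode. With \eqref{FM}, this gives \eqref{zero}.

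Let $\bar m_i(t)=m_i(0)\exp\int_0^t\bS[\rho](y_i)\,d\tau$. The vector valued measure $\bar\nu=N^{-1}\sum_i\bar m_iv_i\delta_{y_i}-(1,0)\rho$ on $\T$ solves
\[
\partial_t\bar\nu+\dv(u\bar\nu)=\bS[\rho]\bar\nu .
\]
This equation is linear with smooth coefficients and acts on each component separately. Hence $\|\bar\nu(t)\|_{H^{-\ell}}\lesssim\|\nu(0)\|_*\lesssim Z$. By \eqref{Z} and the equation for $m_i$,
\[
|m_ie_{-k}(x_i)-\bar m_ie_{-k}(y_i)|\lesssim m_i\jp k\min\Big(1,\Delta_i+\int_0^t\|\nu\|_*d\tau\Big).
\]
By \eqref{zero}, the $k$-th coefficients of $\nu$ and $\bar\nu$ therefore differ by at most $C\jp k\big(Z+\int_0^t\|\nu\|_*\big)$. As $\sum_k\jp k^{2-2\ell}<\infty$, we get $\|\nu(t)\|_*\lesssim Z(t)+\int_0^t\|\nu\|_*$. Gr\"onwall's lemma applies, since $Z$ is nondecreasing.
\end{proof}

We next treat smooth weights. Put $\mathcal T[K](\alpha,\beta)=\iint v_p\cdot v_q\,K(x_p,x_q)\,\alpha(dp)\beta(dq)$.

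\begin{lem}\label{smooth}
Let $K\in\{g_\zeta,K^u_\zeta\}$ and let $\bar b$ be smooth on $\T^2$.

\textup{(i)} The Fourier coefficients of $\bar bK$ have total modulus $O(g_\zeta(0))$, and $|\mathcal T[\bar bK](\alpha,\beta)|\lesssim\|\alpha\|_\zeta\|\beta\|_\zeta$.

\textup{(ii)} If $\bar b\ge\theta>0$ and $\alpha$ is real, then $\mathcal T[\bar bg_\zeta](\alpha,\alpha)\ge c\|\alpha\|_\zeta^2-C\|\alpha\|_*^2$, with $c,C>0$ depending on $\bar b$ only through $\theta$ and bounds for its derivatives.
\end{lem}

\begin{proof}
The coefficient of $e_k(x)e_{-l}(y)$ in $K^u_\zeta$ is $i\widehat u(k-l)\cdot\big(l\widehat g_\zeta(l)-k\widehat g_\zeta(k)\big)$. By \eqref{size}, \eqref{diff} and the smoothness of $u$, it is at most
\[
C_n\jp{k-l}^{-n}\big(\widehat g_\zeta(k)\widehat g_\zeta(l)\big)^{1/2}\qquad\text{for every }n.
\]
The same bound is obvious for $g_\zeta$. Summation and Young's inequality prove (i) for $\bar b=1$. In general, expand $\bar b$ in Fourier series and use the last estimate in \eqref{norms}. The same expansion shows that multiplication by a smooth function is bounded for $\|\cdot\|_\zeta$.

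For (ii), let $\phi(x)=\bar b(x,x)^{1/2}$ and $h(x,y)=\bar b(x,y)-\phi(x)\phi(y)$. Since $1/\phi$ is smooth,
\[
\mathcal T[(\phi\otimes\phi)g_\zeta](\alpha,\alpha)=\|\phi\alpha\|_\zeta^2\gtrsim\|\alpha\|_\zeta^2 .
\]
As $h$ vanishes on the diagonal, $h(x,y)=\sum_{n,n'}\widehat h(n,n')e_n(x)\big(e_{n'}(y)-e_{n'}(x)\big)$. Moreover,
\[
\big(e_{n'}(y)-e_{n'}(x)\big)g_\zeta(x-y)=\sum_l\big(\widehat g_\zeta(l+n')-\widehat g_\zeta(l)\big)e_{l+n'}(x)e_{-l}(y).
\]
Thus \eqref{diff} gives
\[
|\mathcal T[hg_\zeta](\alpha,\alpha)|\lesssim\|\alpha\|_\zeta\Big(\sum_l\jp l^{-2}\widehat g_\zeta(l)|\widehat\alpha(l)|^2\Big)^{1/2}.
\]
Splitting at $|l|=1/\delta$, we bound the last sum by $\delta^2\|\alpha\|_\zeta^2+C_\delta\|\alpha\|_*^2$. Taking $\delta$ small proves (ii).
\end{proof}

\begin{lem}\label{freeze}
Let $b$ be admissible and $K\in\{g_\zeta,K_\zeta^u\}$. Suppose that $\Delta_i\le\kappa$ on $I$, where $0<\kappa\le1$. Then
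\[
\big|Q_{\nu_I}[b,K]-\mathcal T[\bar bK](\nu_I,\nu_I)\big|\lesssim\kappa\|\nu_I\|_\zeta^2+\kappa^{-1}Z^2 .
\]
\end{lem}

\begin{proof}
Put $Y=Z+\kappa\|\nu_I\|_\zeta$ and use Lemma \ref{decomp}. Since $A\ge0$ and $|K|\lesssim g_\zeta$, Lemma \ref{rough} and \eqref{Z} give
\[
|Q_{\nu_I}[R,K]|\lesssim[\Delta\mu_I,\Delta\mu_I]\lesssim Y^2 .
\]

Expand $L_i=\sum_na_{n,i}e_n$, with $|a_{n,i}|\lesssim\jp n^{-\ell-d-1}\Delta_i$. By Lemma \ref{smooth}(i), $(b-R)K$ is, on pairs of particles, a sum of products whose coefficients have total modulus $O(g_\zeta(0))$. We may therefore replace $A$ by $v_p\cdot v_q$. As $K$ is symmetric,
\[
Q_{\nu_I}[b-R,K]=\mathcal T[\bar bK](\nu_I,\nu_I)+2\sum_n\mathcal T[K](a_n\mu_I,e_n\nu_I)+O(\el).
\]
Lemma \ref{rough} gives $\|a_n\mu_I\|_\zeta\lesssim\jp n^{-\ell-d-1}Y$. By \eqref{norms} and Lemma \ref{smooth}(i), the sum over $n$ is $O(Y\|\nu_I\|_\zeta)$. Finally, $Y^2+Y\|\nu_I\|_\zeta+\el\lesssim\kappa\|\nu_I\|_\zeta^2+\kappa^{-1}Z^2$.
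\end{proof}

\begin{prop}\label{inequalities}
For every admissible $b$,
\begin{equation}\label{upper}
|Q_\nu[b,g]|+|Q_\nu[b,K^u]|\lesssim\cM+Z^2 .
\end{equation}
Moreover, there are $c,C>0$ such that
\begin{equation}\label{lower}
\cE\ge c\cM-CZ^2 .
\end{equation}
\end{prop}

\begin{proof}
\textbf{Step 1. The upper bound.} Split $g$ at scale $\eta$. By \eqref{pointwise}, the near parts of both kernels are $O(g^{2\eta})$. They contribute $O(\cN+\eta^{d-s})$. For the far parts, use Lemma \ref{freeze} with all particles and $\kappa=1$, and then Lemma \ref{smooth}(i).

\textbf{Step 2. Reduction of the lower bound.} Let $\zeta=2\eta$ and $\theta=w_-/2$. Write
\[
\cE=Q_\nu[\omega,g^\zeta]+\theta Q_\nu[1,g_\zeta]+Q_\nu[\omega-\theta,g_\zeta].
\]
The first term is at least $w_-\cN-C\el$. The second is at least $\theta\|\nu\|_\zeta^2-C\el$. It remains to bound the third from below by $-CZ^2$.

\textbf{Step 3. Removal of the stray particles.} Let $I=\{i:\Delta_i\le\kappa\}$, with $\kappa$ to be chosen. By \eqref{Z}, $\mu_N(I^c)\lesssim\kappa^{-2}Z^2$. The kernel $A(\omega-\theta)g_\zeta$ is nonnegative, and its integral against $\rho$ is bounded. Hence
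\[
Q_\nu[\omega-\theta,g_\zeta]\ge Q_{\nu_I}[\omega-\theta,g_\zeta]-C\kappa^{-2}Z^2 .
\]
Apply Lemma \ref{freeze}, and then Lemma \ref{smooth}(ii) with $\bar b=W-\theta\ge\theta$. This gives
\[
Q_{\nu_I}[\omega-\theta,g_\zeta]\ge(c-C\kappa)\|\nu_I\|_\zeta^2-C\|\nu_I\|_*^2-C\kappa^{-1}Z^2 .
\]
Fix $\kappa$ so that $C\kappa\le c$. By \eqref{zero}, every coefficient $\widehat{\mu_{I^c}}(k)$ is $O(Z)$. Lemma \ref{weak} then gives $\|\nu_I\|_*\le\|\nu\|_*+\|\mu_{I^c}\|_*\lesssim Z$, which completes the proof.
\end{proof}

\subsection{Proofs of the convergence results}

By Proposition \ref{inequalities} we can fix $C_1$ so large that
\[
\mathcal G:=\cE+C_1Z^2\approx\cM+Z^2 .
\]
By \eqref{FM}, $\mathcal G(0)\lesssim\cR$. Combining Proposition \ref{derivative}, \eqref{upper} and Lemma \ref{weak}, we get
\begin{equation}\label{master}
\frac d{dt}\mathcal G\le C\mathcal G+2C_1Z\cD^{1/2}+2\int z\cdot f\,d\mu_N .
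\end{equation}

\begin{proof}[Proof of Theorem \ref{main}]
\textbf{Step 1. The dissipative case.} By \eqref{force}, $f_i=-\J^{-1}z_i+O(\Delta_i)$. Since $\J^{-1}\xi\cdot\xi\gtrsim|\xi|^2$, it follows that $2\int z\cdot f\,d\mu_N\le-2c\cD+CZ^2$. Then \eqref{master} gives $\frac d{dt}\mathcal G+c\cD\le C\mathcal G$, and so
\begin{equation}\label{closed}
\sup_{t\le T}(\cM+Z^2)+\int_0^T\cD\,dt\lesssim\cR .
\end{equation}

\textbf{Step 2. Consequences.} Together with \eqref{FM} and \eqref{Z}, estimate \eqref{closed} proves \eqref{est1} and bounds the first two terms of \eqref{est2}. For the last term, note that $\omega_{ij}$ and $W(t,y_i,y_j)$ solve the same equation along the paths $(x_i,x_j)$ and $(y_i,y_j)$ respectively. Their difference is thus $O(\Delta_i+\Delta_j)$. By \eqref{cut} and Lemma \ref{weak},
\[
\frac1{N^2}\sum_{i,j}A_{ij}m_im_j\Delta_i^2=\Big(\int\Delta^2v\,d\mu_N\Big)\cdot\widehat\nu(0)+\int\Delta^2d\mu_N+O(\lambda)\lesssim Z^2 .
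\]
This proves (i).

\textbf{Step 3. Constant strengths.} In case (ii), $\omega\equiv1$. Hence $\cE=\cF$, and $L=R=0$ in every use of Lemma \ref{decomp}. The errors involving $\Delta$ disappear from \eqref{force} and \eqref{psi}. The error in Lemma \ref{freeze} reduces to $O(\el)$, so \eqref{upper} holds with $\el$ in place of $Z^2$. Also $z_i\cdot f_i=-\J f_i\cdot f_i\le0$. Now \eqref{dE}, \eqref{norms} and \eqref{FM} give $\frac d{dt}\cF\lesssim\cF+C_0\el$, which proves \eqref{est1}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{newton}]
By \eqref{force} and the equation for $u$, we have $\dot z_i=-f_i-(z_i\cdot\nabla)u(x_i)+O(\Delta_i)$. Since $|\dot m_i|\lesssim m_i$,
\[
\frac d{dt}\cD\le-2\int z\cdot f\,d\mu_N+C(\cD+Z^2).
\]
Adding this to \eqref{master} gives $\frac d{dt}(\mathcal G+\cD)\lesssim\mathcal G+\cD$. We conclude by Gr\"onwall's lemma and Step 2 above.
\end{proof}

\begin{proof}[Proof of Corollary \ref{graphs}]
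By independence,
\[
\mathbb E\,\cF(0)=\Big(\frac1{N^2}\sum_{i,j}A_{ij}-1\Big)\int(g\star\rho(0))\rho(0).
\]
This vanishes in case (a) and is $O(\lambda)$ in case (b). It remains to check (\textbf{H2}).

In case (a), $A-\mathbf 1$ annihilates constants, and its other eigenvalues are at least $-N\theta/D$. So we may take $B=-(N\theta/D)\mathrm{Id}$, for which $\|B\|_\square=\theta/D$.

In case (b) take $P=0$. For $G(N,p)$, fix $\alpha,\beta\in\{\pm1\}^N$. The sum $\sum_{i<j}(A_{ij}-1)(\alpha_i\beta_j+\alpha_j\beta_i)$ has independent centred terms bounded by $2/p$, and variance at most $2N^2/p$. If $Np\ge1$ and $C$ is large, Bernstein's inequality shows that its modulus exceeds $CN^2(Np)^{-1/2}$ with probability at most $e^{-3N}$. Take a union bound over the $4^N$ choices of signs. The diagonal adds $1/N$ to the cut norm.
\end{proof}

\section{Failure of the mean field limit}

\begin{proof}[Proof of Theorem \ref{fail}]
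\textbf{Step 1. Equal degrees.} If all $d_a=1$, then $(\rho,\dots,\rho)$ solves \eqref{block}, and the constant vector is an eigenvector of $c$ with eigenvalue $q$. If $c$ is positive semidefinite, so is $(c_{ab}-1)$. Thus (\textbf{H2}) holds with a diagonal $B$ and $\lambda=O(1/N)$. Well prepared data satisfy $\cF(0)\to0$. By \eqref{est2}, each $\mu_N^a(t)$ has the same limit as the image of $\mu_N^a(0)$ under the flow of $u$. That limit is $\rho(t)$, which proves (i).

\textbf{Step 2. Agents in single file.} For (ii), let $N=qn^d$. Consider the $n^{d-1}$ circles parallel to the first axis whose other coordinates lie in the grid $\frac{2\pi}n\mathbb Z^{d-1}$. On each circle, place $qn$ agents at equally spaced quantiles of $\rho_0$. Assign them to the populations in the cyclic order $1,2,\dots,q,1,2,\dots$

Clearly $\mu_N^a(0)\rightharpoonup\rho_0$. The agents are at mutual distances $\gtrsim1/n$. Comparing sums with integrals, we see that pairs at distance less than $\delta$ contribute at most $C\int_{|x|\le2\delta}g+o(1)$ to each energy. So the data are well prepared, and $\cF(0)\to0$.

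The kernel $g$ is even in each coordinate, and the grid is a group. Hence the transverse forces cancel for any configuration that is the same on all the circles, and the longitudinal forces are the same on each circle. By uniqueness, the agents stay on their circles. Since $A_{ij}>0$ for $i\neq j$, they never meet, and their cyclic order is preserved. It follows that, for all $t\ge0$ and $\chi\in C^1(\T)$,
\begin{equation}\label{lock}
\Big|\int\chi\,d(\mu_N^a-\mu_N^b)(t)\Big|\le\frac{2\pi}n\|\nabla\chi\|_\infty .
\end{equation}

\textbf{Step 3. The limit.} Take $P=0$ and $B=A-\mathbf 1$, and fix $\eta\in(0,\frac12]$ independently of $N$. This $B$ need not be small in cut norm. However, the numbers $c_{ab}-1$ have sum zero, so \eqref{lock} gives
\[
\frac1{N^2}\sum_{i,j}B_{ij}e_k(x_i)e_l(x_j)=\frac1{q^2}\sum_{a,b}(c_{ab}-1)\int e_k\,d\mu^a_N\int e_l\,d\mu_N^b+O(N^{-1})\longrightarrow0
\]
for all $k,l$, uniformly in time. The kernels $g_{2\eta}$ and $K^u_\eta$ have absolutely convergent Fourier series. Their sums against $B$ are therefore $o(1)$, uniformly on $[0,T]$.

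Proposition \ref{derivative} does not use the size of $B$, and here $z=-f$. Splitting the kernels as before and using Lemma \ref{smooth}(i), we find
\[
\cF=\|\nu\|_{2\eta}^2+\cN+O(\eta^{d-s})+o(1),\qquad
\frac d{dt}\cF\le Q_\nu[1,K^u]\le C(\cM+\eta^{d-s})+o(1),
\]
with constants independent of $\eta$. By Gr\"onwall's lemma, $\limsup_N\sup_{t\le T}\|\nu\|_*^2\lesssim\eta^{d-s}$. Letting $\eta\to0$ shows that $\mu_N\rightharpoonup\rho$. By \eqref{lock}, every $\mu_N^a$ has the same limit.

If $(\rho,\dots,\rho)$ solved \eqref{block}, comparison with \eqref{one} at $t=0$ would give $(d_a-1)\dv(\rho_0\nabla g\star\rho_0)=0$ for all $a$. If some $d_a\ne1$, testing against $g\star\rho_0$ gives $\nabla g\star\rho_0=0$. Then $\rho_0$ is constant, contrary to assumption. This proves (ii).

\textbf{Step 4. A nonsymmetric network.} Let $N=n^d$ and $h=2\pi/n$. Place the agents on the lattice $h\mathbb Z^d$, and let $\mathbf e$ be the first basis vector. For large $n$, the vector $\nabla g(h\mathbf e)$ is a negative multiple of $\mathbf e$, of length $\approx h^{-s-1}$. Put $\theta=N/|\nabla g(h\mathbf e)|$. Let $A_{ij}=1+\theta$ if $x_i(0)-x_j(0)=h\mathbf e$, and $A_{ij}=1$ for all other $i\neq j$. Then
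\[
\|A-\mathbf 1\|_\square\le\frac{1+\theta}N\lesssim N^{-1}+h^{s+1}\longrightarrow0 .
\]
The modified entries add $\theta g(h\mathbf e)/N\lesssim h(1+|\log h|)$ to the energy. Hence $\cF(0)\to0$, as in Step 2.

The sum of $\nabla g$ over the nonzero lattice points vanishes because $\nabla g$ is odd. The remaining velocity is $-\theta\nabla g(h\mathbf e)/N=\mathbf e$. So $x_i(t)=x_i(0)+t\mathbf e$ solves \eqref{ode}, while $y_i(t)=x_i(0)$. This proves (iii).
\end{proof}

\end{document}
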